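\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{The threshold for minor-universality\\ in a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the largest $m$ for which a random $d$-regular graph on $n$ vertices contains all graphs with $m$ edges and no isolated vertices as minors. For every fixed $d\ge3$ it is $(h_d+o(1))\,n/\log n$ with high probability, where $h_d=\log(d+1)-\tfrac d2\log\tfrac{d+1}{d-1}$. Earlier results gave only the order of magnitude. The same threshold holds for the circuit rank of graphs with $o(n)$ vertices. In particular, a random cubic graph contains a subdivision of every connected cubic graph on $(1-o(1))\,n/\log_2n$ vertices, and no cubic graph does asymptotically better. It also follows that the smallest graph of maximum degree three containing all $m$-edge graphs without isolated vertices as minors has $(2+o(1))\,m\log_2m$ vertices. The proof plants a long cycle, uses a second moment bound to turn the many ways of rerouting it into linkages, and returns to the uniform model by small subgraph conditioning.
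\end{abstract}

\section{Introduction}
A \emph{minor} of a graph is a graph obtained from it by deleting vertices and edges and contracting edges. A graph is \emph{$m$-minor-universal} if every graph with at most $m$ edges and no isolated vertices is one of its minors \cite{bkt}. Sparse graphs can have this property for very large $m$. Kleinberg and Rubinfeld \cite{kr} showed that an $n$-vertex expander of bounded degree has it for $m=n/(\log n)^{O(1)}$. Krivelevich and Nenadov (see \cite{krivelevich}) and, independently, Chuzhoy and Nimavat \cite{cn} raised this to $m=\Omega(n/\log n)$, and a counting argument shows that this order cannot be improved. The hypercube was studied by Benjamini, Kalifa, and Tzalik \cite{bkt}, and its order of magnitude was found by Hogan, Michel, Scott, Tamitegama, Tan, and Tsarev \cite{hogan}. For the random $d$-regular graph $G(n,d)$, more is known about particular targets. Fountoulakis, K\"uhn, and Osthus \cite{fko} proved that the largest complete minor has order $\Theta(\sqrt n)$, and Kahn, Lubetzky, and Wormald \cite{klw} located the sharp threshold, at cycle length about $4.82\log_2n$, for a random cubic graph to have a spanning union of disjoint cycles of equal length.

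The universality theorems just cited all lose a constant factor, which leaves open the problem addressed here: \emph{at what number of edges does a random regular graph cease to contain every graph as a minor?} We find the leading constant for every $d\ge3$. It equals the exponential growth rate of the number of cycles of $G(n,d)$, so the only obstruction is that the host must have enough subgraphs to accommodate all the targets.

In what follows $d\ge3$ is fixed, $n\to\infty$ with $dn$ even, and logarithms without a base are natural. We write $\mu(G)$ for the largest $m$ such that $G$ is $m$-minor-universal. The \emph{circuit rank} of a graph is the number of edges outside a maximal spanning forest. We put
\begin{equation}\label{eq:hd}
h_d\;=\;\log(d+1)-\frac d2\log\frac{d+1}{d-1},
\end{equation}
so that $h_3=\tfrac12\log2$, $h_4=\log\tfrac95$, and $h_d=\log d-1+O(1/d)$.

Our main result (Theorem~\ref{thm:main}) is that for each $h<h_d$ there is a $\delta>0$ such that, with high probability, $G(n,d)$ contains as minors all graphs with at most $\delta n$ vertices and circuit rank at most $hn/\log n$ simultaneously. Together with a count of the minors of $G(n,d)$ (Proposition~\ref{prop:count}), this gives
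\[
\mu\bigl(G(n,d)\bigr)\;=\;\bigl(h_d+o(1)\bigr)\,\frac n{\log n}
\]
with high probability (Corollary~\ref{cor:mu}).

Second, the threshold for containing a subdivision of every connected cubic graph on $v$ vertices is $v=(2h_d+o(1))\,n/\log n$ (Corollary~\ref{cor:cubic}). For $d=3$ this reads $v=(1+o(1))\,n/\log_2n$.

Third, for $d=3$ the upper bound applies to every host graph, random or not. This settles an extremal problem: the least order of an $m$-minor-universal graph of maximum degree at most $3$ is $(2+o(1))\,m\log_2m$ (Corollary~\ref{cor:extremal}).

The proof starts from a random cycle of length about $dn/(d+1)$, the length at which cycles are most numerous. We cut it into $\Theta(n/\log n)$ paths and set a small part aside. The paths can be rerouted in about $e^{h_dn}$ ways, each of which permutes their endpoints. Section~\ref{sec:closing} shows by a second moment argument that any family of permutations of this size and kind can be chained, in many ways, into about $h_dn/\log n$ paths with prescribed ends. Section~\ref{sec:network} shows that a random network of depth $O(\log\log n)$ can nearly carry out one of these chainings, whatever ends are prescribed. Section~\ref{sec:paths} finds such a network in the part set aside, and Section~\ref{sec:minors} repairs the few remaining connections.

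\section{Pairings, long cycles, and the two probability spaces}\label{sec:model}
We use the pairing model \cite{bollobas,wormald}, in which each of the $n$ vertices carries $d$ points and the $dn$ points are matched uniformly at random. The resulting multigraph is simple with probability bounded away from $0$, and on that event it is distributed as $G(n,d)$. Let $\eta(x)=-x\log x-(1-x)\log(1-x)$ and
\[
\varphi(q)\;=\;\eta(q)+q\log\binom d2-\frac d2\,\eta\Bigl(\frac{2q}d\Bigr),\qquad 0\le q\le1.
\]
The derivative $\varphi'(q)=\log\frac{d(d-1)(1-q)}{d-2q}$ is decreasing and vanishes at $q=d/(d+1)$. Substituting this value gives
\begin{equation}\label{eq:max}
\max_{0\le q\le1}\varphi(q)\;=\;\varphi\Bigl(\frac d{d+1}\Bigr)\;=\;h_d .
\end{equation}
Put $\ell=\lfloor dn/(d+1)\rfloor$, and let $Y$ be the number of cycles of length $\ell$. By Stirling's formula, its mean in the pairing model is
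\begin{equation}\label{eq:EY}
\frac{n!}{2\ell\,(n-\ell)!}\,\bigl(d(d-1)\bigr)^{\ell}\,\frac{(dn-2\ell-1)!!}{(dn-1)!!}\;=\;e^{h_dn+o(n)}.
\end{equation}
We need the following case of a theorem of Garmo on long cycles, which rests on the small subgraph conditioning method of Robinson and Wormald \cite{rw,janson}.

\begin{theorem}[Garmo \cite{garmo}]\label{thm:garmo}
In $G(n,d)$, the ratio $Y/\E Y$ converges in distribution to an almost surely positive random variable.
\end{theorem}

A \emph{rooted cycle} is a cycle of length $\ell$ with a first vertex and a direction. We consider two distributions on pairs $(G,C)$ in which $C$ is a rooted cycle of $G$. Under $\Prob$, the graph $G$ is $G(n,d)$ and $C$ is uniform among its $2\ell Y$ rooted cycles; the event $Y=0$ has probability $o(1)$ and is ignored. Under $\Prob^*$, we first choose uniformly the vertices of $C$ and the two points that $C$ uses at each of them. The remaining points, called \emph{free}, are then matched uniformly.

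\begin{lemma}\label{lem:transfer}
An event of $\Prob^*$-probability $o(1)$ has $\Prob$-probability $o(1)$. Moreover, $Y=e^{h_dn+o(n)}$ with high probability under $\Prob$.
\end{lemma}

\begin{proof}
Under $\Prob^*$, consider the numbers of loops, of couples of parallel free pairs, and of free pairs parallel to an edge of $C$. By the usual method of moments \cite{bollobas}, they converge to independent Poisson variables with finite means. So $G$ is simple with probability bounded away from $0$. Conditioned on this, $\Prob^*$ is uniform on the pairs $(G,C)$, and therefore has density $Y/\E Y$ with respect to $\Prob$. For every event $\mathcal B$ and every $c>0$,
\[
\Prob(\mathcal B)\;\le\;\Prob(Y<c\,\E Y)+c^{-1}\,\Prob^*(\mathcal B\mid\text{simple}).
\]
The first claim follows from Theorem~\ref{thm:garmo} on letting $n\to\infty$ and then $c\to0$. The mean of $Y$ in $G(n,d)$ is \eqref{eq:EY} multiplied by the ratio of the probabilities of simplicity under $\Prob^*$ and in the pairing model. Hence Theorem~\ref{thm:garmo} also gives the second claim.
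\end{proof}

Every vertex has a free point. Therefore, given $C$ and two disjoint vertex sets $U$ and $U'$,
\begin{equation}\label{eq:joined}
\Prob^*\bigl(\text{no free pair joins $U$ to $U'$}\bigm|C\bigr)\;\le\;\exp\Bigl(-\frac{|U|\,|U'|}{2dn}\Bigr).
\end{equation}
Indeed, exposing the partners of the free points of $U$ takes at least $|U|/2$ steps, and until $U'$ is hit, each step hits it with probability at least $|U'|/(dn)$.

\section{The number of small minors}\label{sec:count}

The upper bounds come from the counting argument mentioned in the introduction, carried out with the exact exponent. Minors are counted up to isomorphism.

\begin{proposition}\label{prop:count}
Let $m=O(n/\log n)$. With high probability, $G(n,d)$ has at most $e^{h_dn+o(n)}$ connected minors with $m$ edges. Every $n$-vertex graph of maximum degree at most $3$ has at most $2^{n/2+o(n)}$ such minors.
\end{proposition}

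\begin{proof}
A minor is represented by disjoint trees, one for each of its vertices, and $m$ edges between them. We may assume that every leaf of these trees is an end of one of the $m$ edges. The trees then have at most $2m$ vertices of degree at least $3$. Hence the union of the trees and the $m$ edges is an edge set in which all but at most $4m$ vertices have degree $0$ or $2$. Call such an edge set \emph{thin}. The minor is determined by a thin set and a choice of $m$ of its edges, and the latter choice contributes a factor $e^{o(n)}$.

In the pairing model, there are at most $\exp\bigl(n\eta(q)+qn\log\binom d2+o(n)\bigr)$ ways to choose the points of a thin set with $qn$ vertices of degree $2$. A given set of $2j$ points is a union of pairs with probability $\binom{dn/2}{j}/\binom{dn}{2j}$, and here $j=qn+o(n)$. The expected number of thin sets is thus at most $\exp(n\max\varphi+o(n))$. Now apply \eqref{eq:max} and Markov's inequality.

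If the maximum degree is at most $3$, each component has a cycle space of dimension at most $n/2+1$. A connected minor lies in one component. A thin set in that component is determined by its at most $4m$ vertices of odd degree, up to adding an element of the cycle space. This gives the second bound.
\end{proof}

For comparison, there are at least
\begin{equation}\label{eq:targets}
\exp\bigl((1-o(1))\,m\log m\bigr)
\end{equation}
connected graphs with $m$ edges. To see this, take $v=\lceil m/\log m\rceil$ and add $m-v+1$ edges to a path on $v$ vertices, which yields at least $\binom{(v-1)(v-2)/2}{m-v+1}/v!$ isomorphism classes.

\section{Closing a family of permutations into many cycles}\label{sec:closing}

Let $N=k+m$, and call the elements $k+1,\dots,N$ of $[N]$ \emph{marks}. We regard $S_k$ as the subgroup of $S_N$ that fixes every mark, and we compose permutations from right to left. Given weights $w_1,\dots,w_N$, write $w(U)=\sum_{i\in U}w_i$. Let $\cR$ be the set of permutations of $[N]$ in which every cycle contains exactly one mark and has weight at least $1$.

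\begin{lemma}\label{lem:pairs}
Suppose that $0\le w_i\le\frac18$ for all $i$. For every $\tau\in S_k$,
\[
\#\{\rho\in\cR:\rho\tau\in\cR\}\;\le\;e^{O(N)}\,N^{\,N-2m+w(\Fix\tau)},
\]
where $\Fix\tau$ is the set of fixed points of $\tau$ and the implied constant is absolute.
\end{lemma}

The lemma is proved in Appendix~\ref{sec:appendix}. The idea is that each of the $2m$ cycles of $\rho$ and $\rho\tau$ should save a factor $N$ when it closes up. Within one orbit of the group generated by $\rho$ and $\tau$, a spanning tree of the overlaps between the two sets of cycles secures all of these savings but one. That loss is negligible for large orbits. A small orbit either consists mostly of fixed points of $\tau$, whose weight pays for the loss, or is cheap to describe.

\begin{proposition}\label{prop:closing}
For every $\eps\in(0,\frac18]$ and every positive integer $K$ there is an $\omega>0$ such that the following holds for all large $N$. Let $k\le Km$, and let $\cF\subseteq S_k$ satisfy
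\begin{equation}\label{eq:family}
|\cF|\ge N^{(1+3\eps)m},\qquad \bigl|\{F(i):F\in\cF\}\bigr|\le N^{\eps}\quad\text{for all }i.
\end{equation}
Let $A(\cF)$ be the set of $a\in S_N$ such that, for some $F\in\cF$, the marks lie in distinct cycles of $aF$. Then $|A(\cF)|\ge N^Ne^{-\omega N}$.
\end{proposition}

\begin{proof}
\textit{Weights.} We first make the tree of prefixes of $\cF$ nearly regular on each level, by the pigeonhole argument familiar from discretised sum-product theory \cite{bourgain}. Put $\zeta=\eps/K$. For $i=k,k-1,\dots,1$ in turn, classify the surviving prefixes $(F(1),\dots,F(i-1))$ by the value $w\in\{0,\zeta,\dots,K\zeta\}$ for which the number of surviving choices of $F(i)$ lies in $[N^{w},N^{w+\zeta})$. Keep only the class that accounts for the most members of the family, and call its value $w_i$. This step does not alter the tree below a retained prefix.

At the end at least $|\cF|(K+1)^{-k}$ members survive, and at most $N^{w_1+\dots+w_k+\zeta k}$ do. We have $\zeta k\le\eps m$, and $(K+1)^k\le N^{\eps m}$ for large $N$, so
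\[
w_1+\dots+w_k\;\ge\;(1+\eps)m .
\]
Give the marks weight $0$.

Generate a random $F\in\cF$ by choosing $F(1),F(2),\dots$ in turn, each uniformly among the surviving choices. Let $F'$ be an independent copy. Given $F'$ and $F(1),\dots,F(i-1)$, the event $F(i)=F'(i)$ has probability at most $N^{-w_i}$. Therefore
\begin{equation}\label{eq:fix}
\E\,N^{w(\Fix(F^{-1}F'))}\;\le\;2^k .
\end{equation}

\textit{The size of $\cR$.} No weight exceeds $\eps$, so we can split $[k]$ greedily into $m-1$ sets of weight in $[1,1+\eps)$ and a last set of weight at least $1$. Hence $\cR$ is nonempty. The group of weight-preserving permutations in $S_k$ acts on $\cR$ by conjugation. The action is free, because every cycle contains a mark. As there are at most $K+1$ different weights,
\begin{equation}\label{eq:R}
|\cR|\;\ge\;k!\,(K+1)^{-k}\;\ge\;N^ke^{-O(N)} .
\end{equation}

\textit{The second moment.} Let $\rho$ be uniform in $\cR$ and independent of $F$, and put $a=\rho F^{-1}$. Then $a\in A(\cF)$. An independent copy $a'=\rho'F'^{-1}$ equals $a$ exactly when $\rho'=\rho F^{-1}F'$. Lemma~\ref{lem:pairs} with $\tau=F^{-1}F'$, together with \eqref{eq:fix} and \eqref{eq:R}, gives
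\[
\Prob(a=a')\;\le\;e^{O(N)}N^{N-2m-2k}\;=\;e^{O(N)}N^{-N}.
\]
By the Cauchy--Schwarz inequality, $a$ takes at least $1/\Prob(a=a')$ values.
\end{proof}

\section{Routing through a shallow random network}\label{sec:network}

Let $r=\lceil\log_2\log N\rceil+3$. The random network $\mathcal N(N,\lambda)$ has a node $(i,j)$ for each $i\in[N]$ and each level $0\le j\le r$. For $j\in[r]$ and $c\in[\lambda]$, let $\sigma_{j,c}\in S_N$ be independent and uniform, and join $(i,j-1)$ to $(\sigma_{j,c}(i),j)$ by a \emph{wire} for every $i$. A permutation $b\in S_N$ is \emph{$\gamma$-routable to level $j$} if there are vertex-disjoint paths of length $j$ from $(i,0)$ to $(b(i),j)$ for all but at most $\gamma N$ values of $i$.

The first step below is an elementary analogue, for dense sets of permutations, of the spread lemma \cite{alwz,fknp}. The second is a doubling argument in the manner of Erd\H os and R\'enyi \cite{er}.

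\begin{proposition}\label{prop:network}
For all $\omega,\gamma>0$ there is a $\lambda$ with the following property. Let $A\subseteq S_N$ satisfy $|A|\ge N^Ne^{-\omega N}$, with $N$ large. With probability at least $1-r/N$, every translate $gA$ with $g\in S_N$ contains a permutation that is $\gamma$-routable to level $r$ in $\mathcal N(N,\lambda)$.
\end{proposition}

\begin{proof}
Let $\mathcal D_j$ be the set of $g$ such that no member of $gA$ is $\gamma$-routable to level $j$, and put $\theta_j=|\mathcal D_j|/N!$.

\textit{The first level.} Take integers $Q$ and $\lambda_0$ with $\log Q\ge2(\omega+1)/\gamma$ and $\lambda_0\ge16Q/\gamma$, and put $\lambda=8Q\lambda_0$. Split $[N]$ into $8Q$ blocks of size at most $N/(4Q)$, and give each block its own $\lambda_0$ of the permutations $\sigma_{1,c}$.

Fix $g$. We construct $b\in gA$ by choosing $b(1),b(2),\dots$ in turn. At step $i$, consider the members of $gA$ that agree with the earlier choices. The \emph{share} of a value $y$ is the proportion of them that send $i$ to $y$. If some value has share at least $Q/N$, we choose such a value and call the step \emph{heavy}. Otherwise, call a value \emph{good} if its share is at least $1/(2N)$. The good values have total share at least $\frac12$, so there are at least $N/(2Q)$ of them. Reveal the image of $i$ under the $\lambda_0$ permutations belonging to its block. If one of these images is good, choose it as $b(i)$. If not, choose any good value and call the step a \emph{miss}.

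The chosen shares multiply to $1/|A|$. If there are $z$ heavy steps, then $Q^z(2N)^{-N}\le1/|A|$, and so $z\le\gamma N/2$. Each permutation has at most $N/(4Q)$ of its values revealed. Hence each new image is good with conditional probability at least $1/(4Q)$, and a step is a miss with conditional probability at most $e^{-\lambda_0/(4Q)}\le e^{-4/\gamma}$. The probability of at least $\gamma N/2$ misses is thus at most $2^Ne^{-2N}\le e^{-N}$.

At a step that is neither heavy nor a miss, a wire joins $(i,0)$ to $(b(i),1)$. These wires are disjoint because $b$ is a permutation. We conclude that $\E\theta_1\le e^{-N}$.

\textit{The later levels.} If $b$ is $\gamma$-routable to level $j$, then $\sigma_{j+1,c}\,b$ is $\gamma$-routable to level $j+1$. Hence
\[
\mathcal D_{j+1}\;\subseteq\;\sigma_{j+1,1}\mathcal D_j\cap\sigma_{j+1,2}\mathcal D_j ,
\]
and the conditional mean of $\theta_{j+1}$, given the wires up to level $j$, is at most $\theta_j^2$. By Markov's inequality, with probability at least $1-r/N$ we have $\theta_1\le Ne^{-N}$ and $\theta_{j+1}\le N\theta_j^2$ for all $j<r$. In that case
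\[
N\theta_r\;\le\;\bigl(N^2e^{-N}\bigr)^{2^{r-1}}\;\le\;e^{-2N\log N}\;<\;1/N!\,,
\]
so $\mathcal D_r$ is empty.
\end{proof}

\section{Disjoint paths with prescribed ends}\label{sec:paths}

\subsection{Cutting up the planted cycle}\label{sec:layout}

Fix $\eps\in(0,\frac18]$ so small that $\psi:=\eta(4\eps)+8\eps\log d$ is less than $h_d$. Put
\[
t=\Bigl\lfloor\frac{\eps\log n}{\log(6d)}\Bigr\rfloor,\qquad
k=\Bigl\lceil\frac{\ell-4\eps n}{t}\Bigr\rceil,\qquad
m=\Bigl\lfloor\frac{(h_d-\psi)\,n}{(1+4\eps)\log n}\Bigr\rfloor,\qquad N=k+m .
\]
Both $k$ and $m$ are of order $n/\log n$. Fix an integer $K$ such that $k\le Km$ for large $n$, and take $\omega$ from Proposition~\ref{prop:closing}. Fix an integer $B\ge1600h_d/\eps$ that is large enough for Lemma~\ref{lem:cells} below; that requirement depends only on $d$ and $\eps$. Put
\[
\gamma=\frac{\eps}{80B(K+1)h_d},\qquad \nu=\Bigl\lfloor\frac{\eps n}B\Bigr\rfloor,\qquad D=\bigl\lceil(\log n)^{3/4}\bigr\rceil,
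\]
and take $\lambda$ from Proposition~\ref{prop:network}.

On a rooted cycle we single out the following disjoint intervals, at fixed positions relative to the root.
\begin{itemize}
\item There are $k$ \emph{tracks} of $t$ vertices each. Track $i$ has first vertex $x_i$ and last vertex $y_i$.
\item There is a \emph{node} $(i,j)$ for each $i\in[N]$ and $0\le j\le r$. For a mark $i$, we call $(i,0)$ \emph{source} $i$ and $(i,r)$ \emph{sink} $i$. These $2m$ nodes are the \emph{terminals}, and they have $\lfloor\eps n/m\rfloor$ vertices each. All other nodes have $2\lambda D$ vertices. For $i\le k$, node $(i,r)$ comes immediately before track $i$, and node $(i,0)$ comes immediately after it.
\item There are $\nu$ \emph{cells} of $B$ vertices each.
\end{itemize}
Inside every node we fix $\lambda$ \emph{in-bundles} and $\lambda$ \emph{out-bundles}, which are disjoint sets of $D$ vertices. The vertices of the cycle outside the tracks are \emph{reserved}. Their number lies between $4\eps n-t$ and $4\eps n$. The nodes and cells need at most $3\eps n+2\lambda D(r+1)N=3\eps n+o(n)$ vertices, so this layout exists for large $n$.

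Given $(G,C)$, let $G_0$ be the graph obtained from $G$ by deleting the reserved vertices of $C$. Let $\cF$ be the set of $F\in S_k$ for which $G_0$ contains $k$ disjoint paths with $t$ vertices each, the $i$-th running from $x_i$ to $y_{F(i)}$. Finally, let $G^\circ$ be the minor of $G$ obtained by contracting each node and each cell to a single vertex.

\subsection{The number of reroutings}

\begin{lemma}\label{lem:family}
With high probability under $\Prob$, the family $\cF$ satisfies \eqref{eq:family}.
\end{lemma}

\begin{proof}
Each $i$ has at most $d^t$ possible images, and $d^t\le N^\eps$ for large $n$ because $\log N\sim\log n$. It remains to bound $|\cF|$ from below.

In the pairing model, the expected number of connected simple subgraphs with $v\le3t$ vertices and $v+1$ edges is at most
\[
\sum_{v\le3t}\binom nv\,v^{v+2}\Bigl(\frac{2d}n\Bigr)^{v+1}\;=\;O\bigl(t^3(6d)^{3t}/n\bigr)\;=\;o(1).
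\]
The union of three distinct $t$-vertex paths with the same ends would contain such a subgraph. So with high probability any two vertices are joined by at most two paths with $t$ vertices.

Define the \emph{trace} of a rooted cycle to be its set of reserved vertices, together with the predecessor and the successor of each of them. In a given $G$ there are at most $e^{\eta(4\eps)n}d^{8\eps n}=e^{\psi n}$ traces. Since $C$ is uniform given $G$, with probability at least $1-1/n$ its trace is shared by at least $2\ell Ye^{-\psi n}/n$ rooted cycles.

The tracks of any such cycle are disjoint $t$-vertex paths in $G_0$ from $\{x_1,\dots,x_k\}$ to $\{y_1,\dots,y_k\}$, so they define a member of $\cF$. These paths and the trace determine the cycle up to the choice of root. Each member of $\cF$ therefore arises from at most $2^k\ell$ rooted cycles. By Lemma~\ref{lem:transfer}, with high probability
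\[
|\cF|\;\ge\;e^{(h_d-\psi)n-o(n)}\;\ge\;N^{(1+3\eps)m}.\qedhere
\]
\end{proof}

\subsection{Linking the sources to the sinks}

\begin{proposition}\label{prop:link}
The following holds with high probability under $\Prob$. For every permutation $g$ of the marks, $G^\circ$ contains vertex-disjoint paths that avoid the cells and join source $i$ to sink $g(i)$ for all but at most $2\gamma N$ marks $i$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:transfer} and~\ref{lem:family}, it suffices to show that under $\Prob^*$ the probability that \eqref{eq:family} holds and the conclusion fails is $o(1)$. We work under $\Prob^*$ and condition on $C$.

\textit{Finding the network.} For $j\in[r]$ and $c\in[\lambda]$, consider the bipartite graph that the free pairs form between the $c$-th out-bundles of level $j-1$ and the $c$-th in-bundles of level $j$. Put $s=\lceil N(\log n)^{-1/8}\rceil$. By \eqref{eq:joined}, the probability that one of these graphs has $s$ bundles on each side with no edge between them is at most
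\[
r\lambda\,4^N\exp\Bigl(-\frac{s^2D^2}{2dn}\Bigr)\;=\;o(1),
\]
because $s^2D^2/n$ has order $N(\log n)^{1/4}$. In each of the graphs choose a maximal matching and extend it to a permutation $\sigma^0_{j,c}\in S_N$. With high probability each extension adds fewer than $s$ pairs.

Now take independent uniform permutations $\pi_{j,c}\in S_N$. Relabel the free points by moving those of the $c$-th in-bundle of $(i,j)$, in order, to the $c$-th in-bundle of $(\pi_{j,c}(i),j)$. The new pairing has the same distribution as the old one. It has the same graph $G_0$, and hence the same family $\cF$. The permutations $\sigma_{j,c}=\pi_{j,c}\,\sigma^0_{j,c}$ are uniform, independent of each other, and independent of $\cF$.

We have thus coupled $G$ with a copy of $\mathcal N(N,\lambda)$ that is independent of $\cF$. With high probability all but $r\lambda s=o(N)$ of its wires are edges of $G^\circ$.

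\textit{Chaining the paths.} Suppose that \eqref{eq:family} holds. By Propositions~\ref{prop:closing} and~\ref{prop:network}, with high probability every translate of $A(\cF)$ has a member that is $\gamma$-routable to level $r$. Given $g$, extended by the identity on $[k]$, choose $a\in A(\cF)$ such that $ga$ is $\gamma$-routable. Choose $F\in\cF$ such that the marks lie in distinct cycles of $aF$, and fix disjoint paths in $G_0$ that realise $F$. Each missing wire destroys at most one of the paths in the network. So $G^\circ$ has disjoint paths through the nodes from $(i,0)$ to $(ga(i),r)$ for all but at most $2\gamma N$ values $i\in[N]$.

Let $i$ be a mark, and let $i,i_1,\dots,i_p$ be its cycle in $aF$. Start at source $i$ and follow the network to $(i_1,r)$. That node is adjacent to $x_{i_1}$. Follow the path in $G_0$ to $y_{F(i_1)}$, and step to the adjacent node $(F(i_1),0)$. From there the network leads to $(i_2,r)$. Continuing in this way, we reach $(F(i_p),0)$ and then $(gaF(i_p),r)$, which is sink $g(i)$.

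Different marks have disjoint cycles, so they use different paths of the network and different paths of $G_0$. The resulting paths are therefore disjoint, and each unavailable path of the network spoils at most one of them.
\end{proof}

\section{The minors of a random regular graph}\label{sec:minors}

\subsection{Trees and repairs in the cells}

A graph is \emph{$u$-joined} if there is an edge between any two disjoint sets of $u$ vertices. Let $\Gamma$ be the subgraph of $G^\circ$ induced by the cells, and put $u=\lceil\nu/1000\rceil$.

\begin{lemma}\label{lem:cells}
If $B$ is large in terms of $d$ and $\eps$, then with high probability under $\Prob$,
\begin{enumerate}
\item[(i)] $\Gamma$ is $u$-joined;
\item[(ii)] for every set of at least $\eps m$ terminals, fewer than $\nu/B^2$ cells have no neighbour in that set.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer} we may work under $\Prob^*$. By \eqref{eq:joined}, (i) fails with probability at most $4^\nu\exp(-u^2B^2/(2dn))$. This is $o(1)$ for large $B$, since $u^2B^2/n\sim10^{-6}\eps B\nu$. A set of at least $\eps m$ terminals contains at least $\eps^2n/2$ vertices of $G$. With $z=\lceil\nu/B^2\rceil$, statement (ii) therefore fails with probability at most
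\[
4^m\binom\nu z\exp\Bigl(-\frac{\eps^2Bz}{4d}\Bigr)\;\le\;4^m\Bigl(eB^2e^{-\eps^2B/(4d)}\Bigr)^{z}.
\]
This is also $o(1)$ for large $B$, because $z$ is of order $n$ and $m=o(n)$.
\end{proof}

We use the tree embedding method of Friedman and Pippenger \cite{fp}, in the form given by Montgomery \cite{montgomery}. Let $\Gamma'$ be a $u$-joined graph. Call a subgraph $S$ of $\Gamma'$ \emph{extendable} if it has maximum degree at most $6$ and, for every vertex set $U$ with $1\le|U|\le2u$, at least
\[
5|U|-\sum_{x\in U\cap V(S)}(\deg_Sx-1)
\]
vertices outside $S$ have a neighbour in $U$. The following are special cases of \cite[Corollaries~3.7 and~3.12]{montgomery}.
\begin{enumerate}
\item[(M1)] If some single vertex is extendable, then $\Gamma'$ has an extendable copy of every tree of maximum degree at most $3$ with fewer than $|V(\Gamma')|-15u$ vertices.
\item[(M2)] Let $S$ be extendable with $|V(S)|\le|V(\Gamma')|-60u$. Any two vertices of $S$ of degree at most $3$ in $S$ are joined by a path of length $2\lceil\log_5(2u)\rceil+1$ whose interior avoids $S$ and whose union with $S$ is extendable.
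\end{enumerate}

\begin{lemma}\label{lem:tree}
Suppose that $\Gamma$ is $u$-joined and $\nu$ is large. Let $T$ be a tree of maximum degree at most $3$ with at most $\nu/2$ vertices. Then $\Gamma$ has a copy of $T$ in which any collection of at most $\nu/(10\log\nu)$ disjoint pairs of leaves can be joined by disjoint paths whose interiors avoid the copy.
\end{lemma}

\begin{proof}
Write $\partial U$ for the set of vertices outside $U$ with a neighbour in $U$. Let $W$ be a largest set with $|W|\le3u$ and $|\partial W|\le6|W|$. If $|W|\ge u$, then $|\partial W|>\nu-4u>18u$, which is impossible. So $|W|<u$.

By the choice of $W$, every nonempty set $U$ of at most $2u$ vertices outside $W$ satisfies $|\partial U\setminus W|>6|U|$. Hence every single vertex is extendable in $\Gamma'=\Gamma-W$. Embed $T$ by (M1), and then apply (M2) to one pair at a time. Each path has at most $2\log\nu$ vertices. The subgraph therefore never has more than $\nu/2+\nu/5\le|V(\Gamma')|-60u$ vertices.
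\end{proof}

\subsection{The threshold}

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $0<h<h_d$. There is a $\delta>0$ such that, with high probability, $G(n,d)$ contains as a minor every graph with at most $\delta n$ vertices and circuit rank at most $hn/\log n$.
\end{theorem}

\begin{proof}
Choose $\eps$ in Section~\ref{sec:layout} so small that $(1-\eps)(h_d-\psi)/(1+4\eps)>h$, and put $\delta=\eps/(10B)$. Then $hn/\log n\le(1-\eps)m$ for large $n$. Fix a pair $(G,C)$ that satisfies the conclusions of Proposition~\ref{prop:link} and Lemma~\ref{lem:cells}. Let $H$ be any graph as in the statement. Joining its components by bridges does not change the circuit rank, so we may assume that $H$ is connected.

\textit{The tree.} Take a spanning tree of $H$, and call the other edges \emph{chords}. There are at most $(1-\eps)m$ of them. Put $L=\lfloor\nu/(10m)\rfloor$. For each chord, attach a pendant path with $L$ new vertices at each of its two ends, and call these its \emph{first} and \emph{second tails}. Then replace each vertex of degree $j\ge4$ by a path of $j-2$ vertices of degree $3$. The result is a tree $T$ of maximum degree at most $3$ with at most $2(\delta n+m)+2mL\le\nu/2$ vertices. Embed it in $\Gamma$ by Lemma~\ref{lem:tree}.

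To exhibit $H$ as a minor of $G^\circ$, and hence of $G$, it suffices to join the two tails of every chord by disjoint paths whose interiors avoid $T$.

\textit{Most of the chords.} Take a maximal matching between the first tails and the sources adjacent to them in $G^\circ$. At least $\eps m$ sources are unmatched, and no cell of an unmatched first tail has a neighbour among them. By Lemma~\ref{lem:cells}(ii), at most $\nu/(B^2L)\le20m/B^2$ first tails are unmatched. Match the second tails to sinks in the same way.

Choose a permutation $g$ of the marks that sends the source of a chord to its sink whenever both tails of the chord are matched. Proposition~\ref{prop:link} now joins the tails of all but at most $40m/B^2+2\gamma N$ chords, by disjoint paths whose interiors avoid the cells.

\textit{The remaining chords.} We have $N\le(K+1)m$ and $m\le h_dn/\log n$. By the choice of $B$ and $\gamma$,
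\[
\frac{40m}{B^2}+2\gamma N\;\le\;\frac{\eps m}{20Bh_d}\;\le\;\frac{\eps n}{20B\log n}\;\le\;\frac{\nu}{10\log\nu}.
\]
The far ends of the tails are leaves of $T$, so Lemma~\ref{lem:tree} joins the tails of the remaining chords inside $\Gamma$.
\end{proof}

\begin{corollary}\label{cor:mu}
For every fixed $d\ge3$, the ratio $\mu(G(n,d))\big/\frac n{\log n}$ converges to $h_d$ in probability.
\end{corollary}

\begin{proof}
A graph with at most $m$ edges and no isolated vertices has at most $2m$ vertices and circuit rank at most $m$. The lower bound therefore follows from Theorem~\ref{thm:main}. If $h>h_d$ and $m=\lceil hn/\log n\rceil$, then by \eqref{eq:targets} there are at least $e^{hn-o(n)}$ connected graphs with $m$ edges. By Proposition~\ref{prop:count}, with high probability they are not all minors of $G(n,d)$.
\end{proof}

\begin{corollary}\label{cor:cubic}
Fix $d\ge3$ and $h>0$, and let $v\sim2hn/\log n$ be even. If $h<h_d$, then with high probability $G(n,d)$ contains a subdivision of every connected cubic graph on $v$ vertices. If $h>h_d$, then with high probability it contains subdivisions of only a vanishing proportion of them. For $h>h_3$, the latter conclusion holds for every cubic graph on $n$ vertices.
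\end{corollary}

\begin{proof}
A connected cubic graph on $v$ vertices has circuit rank $v/2+1$, and a graph that contains it as a minor also contains a subdivision of it. So the first claim follows from Theorem~\ref{thm:main}. Up to isomorphism there are $v^{v/2+o(v)}=e^{hn+o(n)}$ connected cubic graphs on $v$ vertices \cite{bollobas,wormald}. The other two claims thus follow from Proposition~\ref{prop:count} with $m=3v/2$.
\end{proof}

\begin{corollary}\label{cor:extremal}
As $m\to\infty$, the least number of vertices of an $m$-minor-universal graph of maximum degree at most $3$ is $(2+o(1))\,m\log_2m$.
\end{corollary}

\begin{proof}
The upper bound is Corollary~\ref{cor:mu} with $d=3$. For the lower bound, fix $0<c<2$ and consider a graph of maximum degree at most $3$ with at most $n=\lfloor cm\log_2m\rfloor$ vertices. After adding isolated vertices, we may apply Proposition~\ref{prop:count}. The graph has at most $\exp((c/2+o(1))\,m\log m)$ connected minors with $m$ edges, which is fewer than \eqref{eq:targets}.
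\end{proof}

\begin{remark}
Proposition~\ref{prop:closing} counts the permutations in $A(\cF)$ without constructing them. Our proof therefore gives no efficient algorithm for finding the minors near the threshold.
\end{remark}

\appendix

\section{Pairs of permutations with many cycles}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $\rho$ and $\rho\tau$ both lie in $\cR$. Call an orbit of the group $\langle\rho,\tau\rangle$ \emph{small} if it has at most $N^{1/4}$ elements, and \emph{large} otherwise. Let $U$ be the union of the small orbits, and let $\kappa$ be their number. There are at most $(N+1)2^N$ choices for $(U,\kappa)$, and we fix one. Put $U'=[N]\setminus U$, and let $m_1$ and $m_2$ be the numbers of marks in $U$ and in $U'$. We count the restrictions of $\rho$ to these two sets separately.

\textit{Small orbits.} Let $c$ be the number of cycles of $\tau$ in $U$, fixed points included, and put $f=|U|-c$. Explore the small orbits one at a time. Start from the least undiscovered element of $U$, and declare its $\tau$-cycle discovered. Then repeatedly take the least discovered element $x$ that has not been processed, and record $\rho(x)$. If $\rho(x)$ is undiscovered, call the step \emph{new} and declare the $\tau$-cycle of $\rho(x)$ discovered. The orbit is complete when all discovered elements have been processed.

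There are $c-\kappa$ new steps, each with at most $N$ outcomes. Each of the other $f+\kappa$ steps has at most $N^{1/4}$ outcomes. The last step of each orbit is among these, and its outcome is forced, since only one element of the orbit is not yet an image. Allowing $2^N$ choices for the set of new steps, we find that $\rho$ has at most
\begin{equation}\label{eq:small}
2^NN^{c-\kappa+f/4}\;=\;2^NN^{|U|-\kappa-3f/4}
\end{equation}
possible restrictions to $U$.

We now use the Riemann--Hurwitz inequality for permutations \cite{ree}: if $\rho$ and $\tau$ generate a transitive group on $p$ elements, then $\rho$, $\tau$, and $\rho\tau$ have at most $p+2$ cycles in total. Summing over the small orbits gives $2m_1+c\le|U|+2\kappa$, that is,
\[
\kappa+f/2\;\ge\;m_1 .
\]
Moreover, $w(U)\ge m_1$, and $\tau$ moves at most $2f$ elements of $U$, each of weight at most $\frac18$. Hence
\[
w(\Fix\tau)+f/4\;\ge\;m_1 .
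\]
Adding the two inequalities shows that \eqref{eq:small} is at most
\begin{equation}\label{eq:small2}
2^NN^{|U|-2m_1+w(\Fix\tau)} .
\end{equation}

\textit{Large orbits.} Form a bipartite multigraph whose vertices are the $m_2$ cycles of $\rho$ in $U'$ and the $m_2$ cycles of $\rho\tau$ in $U'$. Each $y\in U'$ is an edge, joining the two cycles that contain $y$. The components correspond to the large orbits, so there are at most $N^{3/4}$ of them. Let $Z\subseteq U'$ be the edge set of a maximal spanning forest. Then $|Z|\ge2m_2-N^{3/4}$.

Record the set $Z$, the value $\rho^{-1}(y)$ for each $y\in U'\setminus Z$, and, for each mark in $U'$, the lengths of its cycles in $\rho$ and in $\rho\tau$. The lengths form two compositions of $|U'|$. So the number of possible records is at most
\begin{equation}\label{eq:large}
8^NN^{|U'|-2m_2+N^{3/4}} .
\end{equation}

We claim that the record determines $\rho$ on $U'$. Suppose that $\tilde\rho$ has the same record, and that
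\[
Z'=\{y\in U':\rho^{-1}(y)\ne\tilde\rho^{-1}(y)\}
\]
is nonempty. Note that $Z'$ is also the set of elements of $U'$ on which $(\rho\tau)^{-1}$ and $(\tilde\rho\tau)^{-1}$ differ. Since $Z'\subseteq Z$, it is the edge set of a forest, and this forest has a leaf. The leaf is a cycle of a permutation $\pi\in\{\rho,\rho\tau\}$ that contains exactly one element $y$ of $Z'$. Let $p$ be its length, and let $\tilde\pi$ be the corresponding member of $\{\tilde\rho,\tilde\rho\tau\}$.

The elements $y,\pi(y),\dots,\pi^{p-1}(y)$ are consecutive in $\tilde\pi$ as well. One of them is a mark, whose cycle in $\tilde\pi$ has length $p$ according to the record. Hence $\tilde\pi$ sends $\pi^{p-1}(y)$ to $y$. This contradicts $y\in Z'$ and proves the claim.

\textit{Conclusion.} Multiply \eqref{eq:small2} by \eqref{eq:large} and sum over $(U,\kappa)$. Since $N^{N^{3/4}}=e^{o(N)}$, the total is at most $e^{O(N)}N^{N-2m+w(\Fix\tau)}$.
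\end{proof}

\begin{thebibliography}{99}

\bibitem{alwz} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{bkt} I.~Benjamini, O.~Kalifa, and E.~Tzalik, Hypercube minor-universality, preprint, 2025.

\bibitem{bollobas} B.~Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{bourgain} J.~Bourgain, The discretized sum-product and projection theorems, \emph{J. Anal. Math.} 112 (2010), 193--236.

\bibitem{cn} J.~Chuzhoy and R.~Nimavat, Large minors in expanders, preprint, 2019.

\bibitem{er} P.~Erd\H os and A.~R\'enyi, Probabilistic methods in group theory, \emph{J. Anal. Math.} 14 (1965), 127--138.

\bibitem{fko} N.~Fountoulakis, D.~K\"uhn, and D.~Osthus, Minors in random regular graphs, \emph{Random Structures Algorithms} 35 (2009), 444--463.

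\bibitem{fknp} K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{fp} J.~Friedman and N.~Pippenger, Expanding graphs contain all small trees, \emph{Combinatorica} 7 (1987), 71--76.

\bibitem{garmo} H.~Garmo, The asymptotic distribution of long cycles in random regular graphs, \emph{Random Structures Algorithms} 15 (1999), 43--92.

\bibitem{hogan} E.~Hogan, L.~Michel, A.~Scott, Y.~Tamitegama, J.~Tan, and D.~Tsarev, Tight bounds for hypercube minor-universality, preprint, 2025.

\bibitem{janson} S.~Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{klw} J.~Kahn, E.~Lubetzky, and N.~Wormald, Cycle factors and renewal theory, \emph{Comm. Pure Appl. Math.} 70 (2017), 289--339.

\bibitem{kr} J.~Kleinberg and R.~Rubinfeld, Short paths in expander graphs, in \emph{Proc. 37th IEEE Symposium on Foundations of Computer Science}, 1996, 86--95.

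\bibitem{krivelevich} M.~Krivelevich, Expanders --- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge University Press, 2019, 115--142.

\bibitem{montgomery} R.~Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{ree} R.~Ree, A theorem on permutations, \emph{J. Combin. Theory Ser. A} 10 (1971), 174--175.

\bibitem{rw} R.~W.~Robinson and N.~C.~Wormald, Almost all regular graphs are Hamiltonian, \emph{Random Structures Algorithms} 5 (1994), 363--374.

\bibitem{wormald} N.~C.~Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
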